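\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hh}{\mathbb{H}}
\DeclareMathOperator{\HP}{HP}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\title[Arc Spaces and Hankel Determinants]{Arc Spaces, Hankel Determinants and the Rogers-Ramanujan Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{MSC2020 Subject Classification:} 14E18, 11P84, 13P10, 13C40.}

\begin{document}

\begin{abstract}
Bruschek, Mourtada and Schepers showed that the arc Hilbert-Poincar\'e series of the $n$-fold point is the infinite product in Gordon's generalization of the Rogers-Ramanujan identities. We give a short proof, for every $n$ and every field of characteristic zero. The hard step is the linear independence of certain monomials in the arc algebra. We deduce it from two facts: a determinant is an affine function along a matrix of rank one, and leading monomials multiply.
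\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An arc on an affine scheme is a solution of its equations in formal power series. The scheme of all arcs is often far from reduced, and its nilpotents carry combinatorial information. The basic example is the $n$-fold point $X\colon y^n=0$ with $n\geq 2$. Over a field $k$ it has only the zero arc, and yet its \emph{focussed arc algebra}
\[
J_\infty^0(X)=k[y_1,y_2,\ldots]/(f_n,f_{n+1},\ldots),\qquad
\sum_{m\geq n}f_mz^m=\Bigl(\sum_{i\geq 1}y_iz^i\Bigr)^n,
\]
has infinite dimension. It is graded by giving $y_i$ the weight $i$, and the main theorem of Bruschek, Mourtada and Schepers \cite[Theorem 5.6]{BMS} determines its Hilbert-Poincar\'e series.

\begin{Thm*}
If $k$ has characteristic zero, then
\[
\HP_{J_\infty^0(X)}(t)=\prod_{\substack{i\geq 1\\ i\not\equiv 0,n,n+1\\ \bmod 2n+1}}\frac{1}{1-t^i}.
\]
\end{Thm*}

For $n=2$ this is the product in the first Rogers-Ramanujan identity. In general, by a classical theorem of Gordon, the product counts the partitions $\lambda_1\leq\lambda_2\leq\cdots$ with $\lambda_{j+n-1}-\lambda_j\geq 2$ for all $j$. One therefore has to prove that the corresponding monomials $y_\lambda=y_{\lambda_1}y_{\lambda_2}\cdots$ form a basis of $J_\infty^0(X)$. It is easy to see that they span, and the difficulty is their linear independence.

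Our argument for independence is the following. Read the $f_m$ as differential operators. By Taylor's formula they annihilate every polynomial of degree less than $n$ in the direction $(z,z^2,z^3,\ldots)$. A minor of the Hankel matrix $(y_{i+j-1})$ has degree at most one in this direction, because $(z^{i+j-1})$ has rank one. So the $f_m$ annihilate every product of $n-1$ Hankel minors. Each of Gordon's monomials is the largest monomial of such a product, and hence is not the smallest monomial of any relation.\\

The basis property has several earlier proofs. After shifting and rescaling the variables it is Levi's theorem on the differential ideal $[y^n]$, see \cite{Levi}. Zobnin \cite{Zobnin} reproved it with Gr\"obner bases, and the proof in \cite{BMS} reduces $S$-polynomials through a long case analysis. The same algebra was studied by Feigin and Stoyanovsky \cite{FS} in the representation theory of $\widehat{\mathfrak{sl}}_2$. The simplest earlier proof that we know is due to Pogudin \cite{Pogudin}, in the streamlined form given by Ait El Manssour and Pogudin \cite[\S 4.1]{AP1}. It maps the arc algebra to a differential exterior algebra on $2(n-1)$ infinite families of generators and attaches an exterior monomial to each $y_\lambda$. Two inductions then show that this monomial occurs in the image of $y_\lambda$, and that it does not occur in the image of any earlier $y_\mu$.

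Our proof can be regarded as dual to Pogudin's. The gain is that it takes place in the polynomial ring itself, where leading monomials multiply, which they fail to do in an exterior algebra. The auxiliary algebra and the homomorphism to it disappear, and the two inductions are replaced by reading off the diagonal of a determinant.

The individual ingredients are known. The splitting of $\lambda$ into $n-1$ interlacing subsequences is used in \cite{Pogudin,AP1}. The observation that Hankel minors solve the differential equations of the \emph{double} point, together with its proof by Taylor's formula and rank one, is due to Ait El Manssour and Pogudin \cite[\S 4]{AP2}. Products of Hankel minors and their diagonal terms underlie Conca's standard monomial theory for Hankel matrices \cite{Conca}; see also \cite{Sullivant}. What we contribute is the combination of these facts into a proof of the theorem for all $n$. The Gr\"obner basis of \cite{BMS} and a basis of the Macaulay inverse system come out as by-products.\\

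Section~\ref{sec:arcs} fixes the notation for the arc algebra, and Section~\ref{sec:partitions} states Gordon's theorem. The whole algebraic argument is in Section~\ref{sec:main}. Gordon's theorem, which is also quoted in \cite{BMS}, serves only to rewrite a count of partitions as a product. We reproduce Andrews' proof of it in an appendix (Section~\ref{sec:appendix}), so that Jacobi's triple product identity is the only result used without proof.

\section{The focussed arc algebra and its series}\label{sec:arcs}

Throughout, $k$ is a field of characteristic zero, $n\geq 2$, and $X=\{y^n=0\}\subset\A^1_k$. Let $R=k[y_1,y_2,\ldots]$, where $y_i$ has weight $i$. Substituting the general arc through the origin into the equation of $X$ gives
\begin{equation}\label{eq:fm}
\Bigl(\sum_{i\geq 1}y_iz^i\Bigr)^n=\sum_{m\geq n}f_mz^m,\qquad
f_m=\sum_{\substack{i_1,\ldots,i_n\geq 1\\ i_1+\cdots+i_n=m}}y_{i_1}\cdots y_{i_n}.
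\end{equation}
The monomials of $f_m$ are exactly those of degree $n$ and weight $m$, since each of them has a positive integer coefficient. Put $I=(f_m;\,m\geq n)$.

\begin{Def}[\cite{BMS}]
The \emph{focussed arc algebra} of $X$ at the origin is $J_\infty^0(X)=R/I$. The \emph{arc Hilbert-Poincar\'e series} is
\[
\HP_{J_\infty^0(X)}(t)=\sum_{d\geq 0}\dim_k(R/I)_d\,t^d,
\]
where $(R/I)_d$ is the component of weight $d$.
\end{Def}

\begin{Rem}
The computations in \cite{BMS} use the generators $m!\,f_m(y_1/1!,y_2/2!,\ldots)$. This rescaling changes neither the series nor any leading monomial.
\end{Rem}

\section{Partitions and Gordon's theorem}\label{sec:partitions}

We write a partition as $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ with $1\leq\lambda_1\leq\cdots\leq\lambda_\ell$, allowing $\ell=0$. Put $|\lambda|=\lambda_1+\cdots+\lambda_\ell$ and $y_\lambda=y_{\lambda_1}\cdots y_{\lambda_\ell}$. This identifies the partitions of $d$ with the monomials of weight $d$.

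\begin{Def}
The partition $\lambda$ and the monomial $y_\lambda$ are \emph{admissible} if $\lambda_{j+n-1}-\lambda_j\geq 2$ for $1\leq j\leq \ell-n+1$.
\end{Def}

\begin{Thm}[Gordon \cite{Gordon}]\label{thm:gordon}
We have
\[
\sum_{\lambda\ \mathrm{admissible}}t^{|\lambda|}=\prod_{\substack{i\geq 1\\ i\not\equiv 0,n,n+1\\ \bmod 2n+1}}\frac{1}{1-t^i}.
\]
\end{Thm}

For a proof see \cite[Theorem 7.5]{Andrews_book} or the appendix.

\section{The arc Hilbert-Poincar\'e series of $y^n=0$ via Hankel determinants}\label{sec:main}

We order monomials lexicographically: $y^\alpha\succ y^\beta$ if $\alpha_i>\beta_i$ for the largest $i$ with $\alpha_i\neq\beta_i$. For $0\neq P\in R$ let $\max(P)$ and $\min(P)$ be the largest and the smallest monomial of $P$. The order is compatible with multiplication, so $\max$ and $\min$ are multiplicative. We begin with the standard spanning argument, which goes back to Levi \cite{Levi}.

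\begin{Prop}\label{prop:span}
Every non-admissible monomial is divisible by some $\min(f_m)$. The admissible monomials span $R/I$.
\end{Prop}

\begin{proof}
If $b\geq a+2$, replacing a factor $y_ay_b$ by $y_{a+1}y_{b-1}$ makes a monomial smaller and preserves its degree and weight. Hence $\min(f_m)$ is the unique monomial of degree $n$ and weight $m$ whose indices differ by at most one. A non-admissible $y_\lambda$ has $n$ factors whose indices differ by at most one, so $y_\lambda=M\min(f_m)=\min(Mf_m)$ for some $m$ and some monomial $M$. Modulo $I$ it is therefore a linear combination of larger monomials of the same weight. There are finitely many monomials of each weight, so this rewriting terminates.
\end{proof}

For $g\in R$ let $g(\partial)$ be the differential operator on $R$ obtained by replacing each $y_i$ with $\partial_i=\partial/\partial y_i$. Linear independence will follow from the next lemma.

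\begin{Lem}\label{lem:key}
For every admissible $\lambda$ there is a polynomial $P_\lambda\in R$ such that $\max(P_\lambda)=y_\lambda$ and $g(\partial)P_\lambda=0$ for all $g\in I$.
\end{Lem}

As an illustration, take $n=3$ and $\lambda=(1,2,3)$. We split $\lambda$ into $(1,3)$ and $(2)$ and put
\[
P_\lambda=\begin{vmatrix}y_1&y_2\\ y_2&y_3\end{vmatrix}\cdot y_2=y_1y_2y_3-y_2^3.
\]
Under $y_i\mapsto y_i+sz^i$ both factors have degree one in $s$, so their product has no term in $s^3$. The vanishing of the coefficient of $s^3z^6$ says that $f_6=y_2^3+6y_1y_2y_3+3y_1^2y_4$ annihilates $P_\lambda$. Indeed, $f_6(\partial)P_\lambda=-6+6+0$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $P\in R$ write $\widetilde P=P(y_1+sz,\,y_2+sz^2,\ldots)\in R[s,z]$.

\smallskip
\textit{Step 1. One determinant.} Let $\mu=(\mu_1,\ldots,\mu_r)$ be a partition with $\mu_{i+1}-\mu_i\geq 2$ for all $i$. The numbers $c_i=\mu_i-i$ satisfy $0\leq c_1<\cdots<c_r$. Put
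\[
\Delta_\mu=\det\bigl(y_{c_i+j}\bigr)_{1\leq i,j\leq r},
\]
with $\Delta_\mu=1$ if $r=0$. The indices increase strictly along rows and columns. In each upper left square submatrix, the variable of highest index thus occurs only in the lower right corner. So $\max(\Delta_\mu)$ is the diagonal term $y_\mu$. Moreover,
\[
\widetilde{\Delta}_\mu=\det\bigl(y_{c_i+j}+s\,z^{c_i}z^j\bigr)
\]
has degree at most one in $s$, by multilinearity, since the rows of $(z^{c_i}z^j)$ are proportional.

\smallskip
\textit{Step 2. A product of $n-1$ determinants.} Split $\lambda$ into the possibly empty subsequences
\[
\mu^{(a)}=(\lambda_a,\lambda_{a+(n-1)},\lambda_{a+2(n-1)},\ldots),\qquad 1\leq a\leq n-1.
\]
Admissibility says exactly that Step 1 applies to each of them. Hence
\[
P_\lambda=\Delta_{\mu^{(1)}}\cdots\Delta_{\mu^{(n-1)}}
\]
has $\max(P_\lambda)=y_\lambda$, and $\widetilde P_\lambda$ has degree at most $n-1$ in $s$. By Taylor's formula and \eqref{eq:fm}, the coefficient of $s^n$ in $\widetilde P_\lambda$ is
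\[
\frac{1}{n!}\Bigl(\sum_{i\geq 1}z^i\partial_i\Bigr)^nP_\lambda=\frac{1}{n!}\sum_{m\geq n}z^m\,f_m(\partial)P_\lambda .
\]
So $f_m(\partial)P_\lambda=0$ for all $m$, and therefore $g(\partial)P_\lambda=0$ for all $g\in I$.
\end{proof}

\begin{Prop}\label{prop:independent}
If $0\neq g\in I$, then $\min(g)$ is not admissible. In particular, the admissible monomials are linearly independent in $R/I$.
\end{Prop}

\begin{proof}
For $g=\sum g_\alpha y^\alpha$ and $P=\sum p_\alpha y^\alpha$, the constant term of $g(\partial)P$ is
\begin{equation}\label{eq:pairing}
\langle g,P\rangle=\sum_\alpha \alpha!\,g_\alpha p_\alpha,\qquad\text{where }\alpha!=\prod_i\alpha_i!.
\end{equation}
Suppose that $\min(g)=y_\lambda$ is admissible. As $\max(P_\lambda)=y_\lambda$, the polynomials $g$ and $P_\lambda$ have exactly one monomial in common. Thus $\langle g,P_\lambda\rangle\neq 0$, contradicting $g(\partial)P_\lambda=0$.
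\end{proof}

\subsection{The product formula}
We can now count.

\begin{Thm}\label{thm:main}
Let $k$ be a field of characteristic zero, let $n\geq 2$ and let $X=\{y^n=0\}\subset\A^1_k$. With $\Hh=\prod_{i\geq 1}(1-t^i)^{-1}$ we have
\[
\HP_{J_\infty^0(X)}(t)=\prod_{\substack{i\geq 1\\ i\not\equiv 0,n,n+1\\ \bmod 2n+1}}\frac{1}{1-t^i}
=\Hh\cdot\prod_{\substack{i\geq 1\\ i\equiv 0,n,n+1\\ \bmod 2n+1}}(1-t^i).
\]
\end{Thm}

\begin{proof}
By Propositions~\ref{prop:span} and \ref{prop:independent}, the admissible monomials form a homogeneous basis of $R/I$. Their generating series is given by Theorem~\ref{thm:gordon}.
\end{proof}

\subsection{The leading ideal and the inverse system}
We record two by-products, which are not needed for Theorem~\ref{thm:main}. The weighted reverse lexicographic order of \cite{BMS} compares weights first, and within each weight it is the opposite of $\succ$. The \emph{inverse system} of $I$ is the space $I^\perp$ of all $P\in R$ with $g(\partial)P=0$ for every $g\in I$.

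\begin{Cor}\label{cor:byproducts}
\leavevmode
\begin{itemize}
\item[(1)] The $f_m$ form a Gr\"obner basis of $I$ for the weighted reverse lexicographic order.
\item[(2)] The $P_\lambda$ with $\lambda$ admissible form a basis of $I^\perp$.
\end{itemize}
\end{Cor}

\begin{proof}
(1) Since $I$ is homogeneous, its leading ideal is generated by the monomials $\min(g)$ with $0\neq g\in I$ homogeneous. By Propositions~\ref{prop:independent} and \ref{prop:span}, each of these is divisible by some $\min(f_m)$.

(2) The space $I^\perp$ is graded. Its part of weight $d$ is orthogonal to $I_d$ under the pairing \eqref{eq:pairing}, which is nondegenerate on $R_d$. Its dimension is therefore at most $\dim_k(R/I)_d$, the number of admissible partitions of $d$. It contains the $P_\lambda$ with $|\lambda|=d$, and these are independent because their largest monomials are distinct.
\end{proof}

\begin{Rem}
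Part (1) is \cite[Lemma 5.3]{BMS}. For $n=2$, part (2) recovers the one-variable case of the main theorem of \cite{AP2}.
\end{Rem}

\section{Appendix: a proof of Gordon's theorem}\label{sec:appendix}

Nothing in this section is new. We follow Andrews \cite{Andrews_analytic}, \cite[Chapter 7]{Andrews_book}, whose argument rests on series of Rogers and Selberg. We use Jacobi's triple product identity \cite[Theorem 2.8]{Andrews_book} in the form
\begin{equation}\label{eq:jacobi}
\sum_{j\in\Z}(-1)^jq^{j(j+1)/2}w^{-j}=\prod_{l\geq 1}(1-q^l)(1-wq^{l-1})(1-w^{-1}q^l).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gordon}]
For $0\leq i\leq n$ let $G_i(x)\in\Z[x][[t]]$ be the sum of $x^{\ell}t^{|\lambda|}$ over the admissible partitions $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ with fewer than $i$ parts equal to $1$. We want $G_n(1)$.

A partition is admissible if and only if, for every $a$, at most $n-1$ of its parts lie in $\{a,a+1\}$. Deleting the ones and lowering the other parts by one is thus a bijection from the admissible partitions with exactly $i-1$ ones to those with at most $n-i$ ones. Hence, for $1\leq i\leq n$,
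\begin{equation}\label{eq:recursion}
G_i(x)-G_{i-1}(x)=(xt)^{i-1}G_{n+1-i}(xt),\qquad G_i(0)=1,\qquad G_0=0.
\end{equation}
These conditions determine the $G_i$. Indeed, let $g_{i,d}$ be the coefficient of $x^d$ in $G_i$. For $i,d\geq 1$, summing the first $i$ equations expresses $g_{i,d}-t^dg_{n,d}$ through coefficients of lower powers of $x$. This determines first $g_{n,d}$ and then every $g_{i,d}$.

Now define elements of $\Z[x][[t]]$ by
\[
T_j(x)=\frac{(-1)^jx^{nj}\,t^{(2n+1)j(j+1)/2}}{\prod_{l=1}^{j}(1-t^l)\prod_{l>j}(1-xt^l)},\qquad
Q_i(x)=\sum_{j\geq 0}T_j(x)\bigl(t^{-ij}-(xt^{j+1})^i\bigr).
\]
Then $Q_0=0$, and $Q_i(0)=1$ for $1\leq i\leq n$. The definition of $T_j$ gives
\begin{align*}
(1-xt^{j+1})\,T_j(x)&=t^{-nj}\,T_j(xt),\\
(1-t^{j+1})\,T_{j+1}(x)&=-x^nt^{(2n+1)(j+1)-nj}\,T_j(xt).
\end{align*}
Consequently
\begin{align*}
Q_i(x)-Q_{i-1}(x)
&=\sum_{j\geq 0}(xt^{j+1})^{i-1}(1-xt^{j+1})T_j(x)+\sum_{j\geq 1}t^{-ij}(1-t^j)T_j(x)\\
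&=\sum_{j\geq 0}T_j(xt)\bigl((xt^{j+1})^{i-1}t^{-nj}-x^nt^{(2n+1-i)(j+1)-nj}\bigr)\\
&=(xt)^{i-1}\sum_{j\geq 0}T_j(xt)\bigl(t^{-(n+1-i)j}-(xt^{j+2})^{n+1-i}\bigr)\\
&=(xt)^{i-1}Q_{n+1-i}(xt).
\end{align*}
So the $Q_i$ satisfy \eqref{eq:recursion}, and $G_i=Q_i$. At $x=1$ every $T_j$ has denominator $\Hh^{-1}$. Replacing $j$ by $-1-j$ in the terms coming from $(xt^{j+1})^n$, we find
\[
G_n(1)=\Hh\cdot\sum_{j\in\Z}(-1)^jt^{(2n+1)j(j+1)/2-nj}.
\]
The theorem follows from \eqref{eq:jacobi} with $q=t^{2n+1}$ and $w=t^n$.
\end{proof}

\begin{thebibliography}{BMS13}

\bibitem[AP24a]{AP1}
R.~Ait El Manssour and G.~Pogudin.
\newblock Multiplicity structure of the arc space of a fat point.
\newblock {\em Algebra Number Theory}, 18:947--967, 2024. arXiv:2111.10446.

\bibitem[AP24b]{AP2}
R.~Ait El Manssour and G.~Pogudin.
\newblock Wronskians form the inverse system of the arcs of a double point.
\newblock arXiv:2405.08964, 2024.

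\bibitem[And66]{Andrews_analytic}
G.~E. Andrews.
\newblock An analytic proof of the Rogers-Ramanujan-Gordon identities.
\newblock {\em Amer. J. Math.}, 88:844--846, 1966.

\bibitem[And76]{Andrews_book}
G.~E. Andrews.
\newblock {\em The Theory of Partitions}.
\newblock Addison-Wesley, Reading, MA, 1976.

\bibitem[BMS13]{BMS}
C.~Bruschek, H.~Mourtada, and J.~Schepers.
\newblock Arc spaces and the Rogers-Ramanujan identities.
\newblock {\em Ramanujan J.}, 30:9--38, 2013. Statement numbers refer to the arXiv version of January 2011.

\bibitem[Con98]{Conca}
A.~Conca.
\newblock Straightening law and powers of determinantal ideals of Hankel matrices.
\newblock {\em Adv. Math.}, 138:263--292, 1998.

\bibitem[FS94]{FS}
B.~L. Feigin and A.~V. Stoyanovsky.
\newblock Functional models for representations of current algebras and semi-infinite Schubert cells.
\newblock {\em Funct. Anal. Appl.}, 28:55--72, 1994.

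\bibitem[Gor61]{Gordon}
B.~Gordon.
\newblock A combinatorial generalization of the Rogers-Ramanujan identities.
\newblock {\em Amer. J. Math.}, 83:393--399, 1961.

\bibitem[Lev42]{Levi}
H.~Levi.
\newblock On the structure of differential polynomials and on their theory of ideals.
\newblock {\em Trans. Amer. Math. Soc.}, 51:532--568, 1942.

\bibitem[Pog14]{Pogudin}
G.~A. Pogudin.
\newblock Primary differential nil-algebras do exist.
\newblock {\em Moscow Univ. Math. Bull.}, 69(1):33--36, 2014.

\bibitem[Sul08]{Sullivant}
S.~Sullivant.
\newblock Combinatorial symbolic powers.
\newblock {\em J. Algebra}, 319:115--142, 2008.

\bibitem[Zob08]{Zobnin}
A.~I. Zobnin.
\newblock One-element differential standard bases with respect to inverse lexicographical orderings.
\newblock {\em Fundam. Prikl. Mat.}, 14(4):121--135, 2008.

\end{thebibliography}

\end{document}
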